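\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathabx,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{questintro}[thmintro]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\newcommand{\frakS}{\mathfrak S}
\newcommand{\C}{\mathcal C}
\newcommand{\Tw}{\mathcal T}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubsetneq}
\newcommand{\trans}{\pitchfork}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[Automorphisms of hyperbolic groups and HHG]{Automorphism groups of torsion-free hyperbolic groups, JSJ cycles, and hierarchical hyperbolicity}
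\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all torsion-free hyperbolic groups $G$ for which $\Aut(G)$ is virtually a hierarchically hyperbolic group (HHG), and all those for which $\Out(G)$ is. For one-ended $G$, the group $\Aut(G)$ is virtually a HHG exactly when no cycle of the JSJ graph passes through a cyclic vertex of valence at least three. The structures are built by gluing quasilines along the JSJ tree without accumulating errors. The obstructions come from the arrangement of centralisers in Abelian groups of Dehn twists, and they survive in every finite-index subgroup.
\end{abstract}
\maketitle

\section*{Introduction}
The two best-studied families of automorphism groups of hyperbolic groups have very different geometry. Mapping class groups are the model for \emph{hierarchically hyperbolic groups} (HHGs) \cite{BHS}. For $n\ge3$, the groups $\Aut(F_n)$ and $\Out(F_n)$ have exponential Dehn function \cite{BV}, while HHGs satisfy a quadratic isoperimetric inequality. One would like to know on which side an arbitrary hyperbolic group $G$ falls.

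Had\v{z}iosmanovi\'c and Mangioni \cite{HM} recently proved that $\Out(G)$ is virtually a HHG when $G$ is one-ended and the orbifolds in its JSJ decomposition are orientable. This leaves the groups with infinitely many ends, and it leaves $\Aut(G)$. The two problems are linked: if $A$ and $B$ are one-ended, then $\Out(A*B)$ is virtually $\Aut(A)\times\Aut(B)$. We solve both for torsion-free groups. It turns out that one-endedness is not enough for $\Aut(G)$, and that the answer depends on the shape of the JSJ graph.

The JSJ graph of a one-ended torsion-free hyperbolic group is bipartite, with \emph{cyclic} vertices on one side, and surface and rigid vertices on the other; see Section~\ref{sec:jsj}. We call the group \emph{acyclically branched} if no cyclic vertex of valence at least three lies on an embedded cycle of this graph. A pair of parallel edges counts as a cycle. The condition holds whenever the graph is a tree, and in particular for closed surface groups.

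\begin{thmintro}[See Theorem~\ref{thm:positive} and Section~\ref{sec:end}]\label{thmA}
Let $G$ be a torsion-free hyperbolic group. Then $\Aut(G)$ is virtually a HHG if and only if either $G$ is free of rank at most two, or $G$ is one-ended and acyclically branched.
\end{thmintro}

\begin{thmintro}[See Section~\ref{sec:end}]\label{thmB}
Let $G$ be a torsion-free hyperbolic group. Then $\Out(G)$ is virtually a HHG if and only if one of the following holds:
\begin{enumerate}
\item $G$ is free of rank at most two;
\item $G$ is one-ended;
\item $G=A*B$, where $A$ and $B$ are one-ended and acyclically branched;
\item $G=A*\Z$, where $A$ is one-ended and $\Out(A)$ is finite.
\end{enumerate}
\end{thmintro}

\noindent Neither theorem assumes orientability. When the JSJ surfaces are orientable, the sufficiency of (2) is the result of \cite{HM}. For one-ended $G$, Genevois \cite{Gen} proved that $\Aut(G)$ is acylindrically hyperbolic. The closest precedent for the positive part of Theorem~\ref{thmA} is Russell's theorem on surface group extensions of multicurve stabilisers \cite{Rus}, which concerns splittings without rigid vertices and without branching. The negative part is analogous to the role of branching for free-by-cyclic groups \cite{Ger,MP,BGGH}.

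In \cite{HM}, three one-holed tori glued along their boundaries give a group whose full outer automorphism group is not a HHG. That failure is caused by an element of order three, and it disappears in a finite-index subgroup. The failures above do not. The same complex shows that the criterion in Theorem~\ref{thmA} is not a commensurability invariant of $G$.

\begin{corintro}\label{corC}
Let $G$ be the fundamental group of three one-holed tori glued along their boundaries. Then $\Aut(G)$ is virtually a HHG, but $G$ has a subgroup $H$ of index two such that no finite-index subgroup of $\Aut(H)$ is a HHG.
\end{corintro}

\subsection*{Outline of sections and arguments}
\subsubsection*{The building blocks}
Section~\ref{sec:background} collects facts on HHGs, mapping class groups and JSJ decompositions. We need an explicit structure on mapping class groups of non-orientable surfaces, whose existence is a question in \cite{HM}. We obtain it from the orientation cover, as suggested there.

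\subsubsection*{Gluing}
The group $\Aut(G)$ acts on the JSJ tree, and its vertex stabilisers are virtually HHGs. However, a Dehn twist can fix an unbounded subtree, so a single coordinate has to be shared by vertices arbitrarily far apart. In Section~\ref{sec:gluing} we prove a combination theorem for this situation. Its index set is essentially that of Berlai and Robbio \cite{BR}, who refined \cite[Section 8]{BHS}. The difficulty lies in meeting its hypotheses: twisting coordinates at adjacent vertices agree only up to a bounded error, and such errors could add up along the tree. Lemma~\ref{lem:rulers} glues these coordinates canonically, with an error independent of the distance.

\subsubsection*{Hierarchical hyperbolicity}
In Section~\ref{sec:positive} we choose coordinates on the vertex stabilisers using quasimorphisms, an idea from \cite{HRSS} which is also used in \cite{HM}. A cyclic vertex of valence $k$ contributes a group of twists $\Z^k/\Z(1,\dots,1)$. Seen from one of its edges $e$, the natural coordinates on this group are the differences $x_f-x_e$. For $k\ge3$ these depend on $e$. The hypothesis of Theorem~\ref{thmA} says that such a vertex is seen from any other vertex through only one edge, and this lets the coordinates match.

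\subsubsection*{The obstruction}
In Section~\ref{sec:negative} we show that, in a virtual HHG, centralisers meet a highest Abelian subgroup in coordinate subspaces. This is modelled on the cubical flat torus theorem of Wise and Woodhouse \cite{WW}. We then exhibit a forbidden arrangement in each remaining case.

\subsection*{Questions}
Torsion brings in dihedral vertex groups and virtually free groups, neither of which we treat.
\begin{questintro}
What replaces Theorems~\ref{thmA} and~\ref{thmB} for hyperbolic groups with torsion?
\end{questintro}
\noindent Our obstruction is algebraic, while that of \cite{MP} is invariant under quasi-isometries.
\begin{questintro}
Let $G$ be one-ended and not acyclically branched. Can $\Aut(G)$ be coarse median? Is its Dehn function quadratic?
\end{questintro}

\section{Background}\label{sec:background}
\subsection{Hierarchical hyperbolicity}
We use the definition of a HHG, and the names of the axioms, as listed in \cite[Section 3.1]{HM}. Thus there is an index set $\frakS$ of \emph{domains}, with relations $\nest$, $\perp$, $\trans$, hyperbolic spaces $\C U$, and projections $\pi_U$. The relative projection $\rho^V_U$ is \emph{defined} when $V\propnest U$ or $V\trans U$. Two sets are \emph{close} if their union has uniformly bounded diameter. We recall three standard facts.
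\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $U$ and $V$ are nested or orthogonal, then $\rho^U_W$ and $\rho^V_W$ are close whenever both are defined. This follows from consistency and partial realisation.
\item\label{F2} For every point $x$ and domain $V$, there is a point whose projection to $W$ is close to $\rho^V_W$ when this is defined, and close to $\pi_W(x)$ otherwise \cite[Section 5]{BHS}.
\item\label{F3} Every subset $Y$ lies in a hierarchically quasiconvex \emph{hull}, whose projection to each $\C U$ is uniformly Hausdorff-close to the union of the geodesics between points of $\pi_U(Y)$. There is a retraction onto the hull which coarsely induces the nearest-point projection in every coordinate \cite[Section 6]{BHS}.
\end{enumerate}

\begin{defn}
A HHG structure is \emph{complemented} if $\frakS\cup\{\emptyset\}$ is a lattice under nesting, with least element $\emptyset$, and for every $U\in\frakS$ there is $U^\perp\in\frakS\cup\{\emptyset\}$ such that $V\perp U$ if and only if $V\nest U^\perp$. We regard $\emptyset$ as orthogonal to everything, so $\emptyset^\perp$ is the maximal domain.
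\end{defn}

\begin{defn}
Let $D>0$. A \emph{$D$-ruler} on a non-empty set $Y$ is an antisymmetric function $\phi\colon Y\times Y\to\R$ such that each $\phi(y,\cdot)$ has $D$-dense image, and
\[\Delta(x,y,z):=|\phi(x,y)+\phi(y,z)+\phi(z,x)|\le D\qquad\text{for all }x,y,z\in Y.\]
Its \emph{quasiline} is the graph with vertex set $Y$ in which $x$ and $y$ are adjacent when $|\phi(x,y)|\le10D$.
\end{defn}

\noindent Each $\phi(y,\cdot)$ is a quasi-isometry from this graph to $\R$, with constants depending only on $D$. The graph does not change if $\phi$ is replaced by $-\phi$. A non-zero homogeneous quasimorphism $\beta$ on a group $H$ defines a ruler on any free transitive $H$-set, by $\phi(x,hx)=\beta(h)$. This ruler is $H$-invariant, because $\beta$ is invariant under conjugation.

\begin{lem}\label{lem:product}
Let $1\to\Z^n\to H\to H_1\times\dots\times H_m\to1$ be a central extension, where each $H_i$ has a complemented HHG structure. Let $\beta_1,\dots,\beta_n$ be homogeneous quasimorphisms on $H$ which restrict to a basis of $\Hom(\Z^n,\R)$. Then $H$ has a complemented HHG structure, whose lattice is the product of the lattices of the $H_i$ and of $n$ two-element lattices. The coordinate spaces are those of the $H_i$, the quasilines of the $\beta_j$, and a point for every tuple with at least two non-empty entries.
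\end{lem}
\begin{proof}
For central $z$ we have $\beta_j(hz)=\beta_j(h)+\beta_j(z)$. So $H$ acts properly and coboundedly on the product of the $H_i$ and of the $n$ quasilines. Give this space the product structure, as in \cite[Section 8]{BHS}: nesting and orthogonality of tuples are defined entry by entry, and the relative projection of a tuple to a domain in the $i$th factor is that of its $i$th entry. The axioms hold factor by factor. For large links in a tuple with several entries, one lists the entries. There are finitely many orbits of tuples, since $H$ surjects onto $\prod H_i$.
\end{proof}

\subsection{Mapping class groups}\label{sec:mcg}
In this subsection, surfaces are connected, of finite type and negative Euler characteristic, and have punctures but no boundary. We write $\MCG(\Sigma)$ for the mapping class group, requiring orientations to be preserved when $\Sigma$ is orientable.

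Let $S$ be orientable. A \emph{domain} of $S$ is a non-empty family of pairwise disjoint, pairwise non-isotopic connected essential subsurfaces, none of which is a pair of pants. Annuli are allowed, and may be parallel to the boundary of another component. A domain \emph{carries} the cores of its annuli and the non-peripheral curves of its other components. Nesting is inclusion of the sets of carried curves. Two domains are orthogonal if every curve carried by one is distinct and disjoint from every curve carried by the other.

Fix a finite filling set of curves $\mu$. For connected $Y$, let $\C Y$ be the curve graph, let $\pi_Y(g)$ be the subsurface projection of $g\mu$, and let $\rho^V_Y$ be that of $\partial V$. Disconnected domains have a point as coordinate space. This is a HHG structure on $\MCG(S)$, by \cite{MM} and \cite[Theorem 11.1]{BHS}. It is complemented: $U\wedge V$ is filled by the curves carried by both $U$ and $V$, and $U^\perp$ is filled by the curves orthogonal to $U$.

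If $Y$ is an annulus, we can replace $\C Y$ by the quasiline of the \emph{twisting ruler} on the set of curves crossing $Y$. Its value on $(b,b')$ is the algebraic intersection number of a lift of $b$ and a lift of $b'$ crossing the annular cover in the same direction, averaged over all such lifts; see \cite[Section 2.4]{MM}. This number depends only on the order of the endpoints of the lifts. It is therefore \emph{exactly} the same in every essential subsurface which carries $b$, $b'$ and the core of $Y$.

Now let $\Sigma$ be non-orientable, with orientation cover $S$ and deck involution $J$. Then $\MCG(\Sigma)$ is the centraliser of $J$ in $\MCG(S)$; see \cite[Section 1.2]{HM} for references. Take $\mu$ to be the preimage of a finite filling set of curves of $\Sigma$. A \emph{domain of $\Sigma$} is a $J$-invariant domain of $S$. It is \emph{simple} if it has the form $D=Y\cup JY$ with $Y$ connected. We define coordinate spaces as follows.
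\begin{itemize}
\item If $Y\ne JY$, then $\C D$ is $\C Y$, identified with $\C(JY)$ by $J$.
\item If $Y=JY$ is not an annulus, let $L_Y\subseteq\C Y$ be the set of curves which belong to $J$-invariant multicurves. Then $\C D$ is the subgraph spanned by the $R$-neighbourhood of $L_Y$.
\item In all other cases $\C D$ is a point.
\end{itemize}
Projections and relative projections are subsurface projections, as before.

\begin{prop}\label{prop:nonor}
For all sufficiently large $R$, this is a complemented HHG structure on $\MCG(\Sigma)$.
\end{prop}
\begin{proof}
Put $H=\MCG(\Sigma)$. The $J$-invariant domains are closed under meets, joins and complements. This gives the axioms concerning only the index set. Using geodesic representatives, $J$-invariant multicurves are preimages of multicurves of $\Sigma$. So they form finitely many $H$-orbits, as do the domains.

Let $Y=JY$ be non-annular. Every simple arc in the non-orientable surface $Y/J$ meets some one-sided curve a bounded number of times. Hence $J$-invariant multicurves project near $L_Y$, and so does $H\mu$. Conversely, every $J$-invariant multicurve has bounded intersection with some $h\mu$. So $L_Y$ is uniformly Hausdorff-close to $\pi_Y(H)$. This set is uniformly quasiconvex. Indeed, the points of $\MCG^\pm(S)$ moved at most a given distance by $J$ form finitely many cosets of its centraliser, so the coarse median of three points of $H$ lies near $H$. Take the median of $g,h\in H$ with the points of a path from $g$ to $h$ in $H$. The resulting points project coarsely onto a geodesic from $\pi_Y(g)$ to $\pi_Y(h)$. For large $R$, then, $\C D$ is hyperbolic, undistorted in $\C Y$, and contains the required projections.

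We next note that $\pi_Y(H)$ is uniformly bounded in two cases. If $Y\trans JY$, then $J$ exchanges the two distances in the consistency inequality for $Y$, $JY$ and $h\mu$, so both are bounded. If $Y=JY$ is an annulus, then $J$ exchanges the ends of $\C Y$ and preserves each $\pi_Y(h)$. Since $Y$ is never properly nested in $JY$, uniqueness now follows from uniqueness for $S$.

Transverse simple domains have transverse components, and properly nested simple domains have properly nested components. So consistency and bounded geodesic image are inherited from $S$. For partial realisation, consider the boundaries of the given domains, the prescribed curves in the non-annular ones, and their $J$-images. They form a $J$-invariant multicurve. Choose $h\mu$ having bounded intersection with it, and adjust the annular coordinates by Dehn twists of $\Sigma$. This also shows that projections are coarsely onto.

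For large links in a domain which is not simple, list the $J$-orbits of its components. For $D=Y\cup JY$, apply the axiom in $Y$ and split the resulting domains into components. If one of them, say $V$, is transverse to $JV$, then $\pi_V(H)$ is bounded. So the axiom in $V$ replaces it by boundedly many smaller domains. After boundedly many rounds, each listed $V$ is equal or orthogonal to $JV$, and the domains $V\cup JV$ form the required list.
\end{proof}

\noindent From now on, \emph{curves} of a non-orientable surface are taken in the orientation cover whenever coordinates are concerned. We use one value of $R$ for all of the finitely many surfaces under consideration. The coordinate space of a non-annular simple domain then depends only on that subsurface. In an orientable surface, \emph{simple} means connected.

\subsection{JSJ decompositions and twists}\label{sec:jsj}
Let $G$ be torsion-free and hyperbolic. Consider a splitting of $G$ over infinite cyclic groups, with Bass--Serre tree $T$ and finite quotient graph $\Lambda$. We call it \emph{bipartite} if:
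\begin{itemize}
\item every edge joins a \emph{cyclic} vertex, with maximal cyclic stabiliser, to a \emph{large} vertex, with non-elementary quasiconvex stabiliser;
\item distinct edges at a large vertex of $T$ have stabilisers which intersect trivially.
\end{itemize}
The \emph{type} of a vertex or edge of $T$ is its image in $\Lambda$. For a cyclic vertex $w$ of $\Lambda$, or a lift of it, $E_w$ denotes the set of edges of $\Lambda$ at $w$. We choose generators $c_w$ of the cyclic vertex stabilisers equivariantly.

Let $\Tw(\Lambda)\le\Out(G)$ consist of the classes which preserve $T$, act trivially on $\Lambda$, and are inner on every vertex group. Suppose that $\alpha$ represents such a class and fixes a cyclic vertex $w$ of $T$. For each $e\in E_w$ there is an integer $x_e(\alpha)$ such that
\begin{equation}\label{eq:x}
\alpha|_{G_u}=\ad(c_w)^{x_e(\alpha)}|_{G_u}\quad\text{whenever $uw$ is an edge of type $e$.}
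\end{equation}
The differences $x_f-x_e$ depend only on the outer class of $\alpha$, and not on the lift $w$. They identify
\begin{equation}\label{eq:twists}
\Tw(\Lambda)\cong\bigoplus_{w\in\Lambda\text{ cyclic}}\Z^{E_w}/\Z(1,\dots,1).
\end{equation}
Indeed, Dehn twists realise all values. If all differences vanish, a representative which is trivial on one large vertex group is trivial on the next ones, and hence on $G$. See also \cite[Section 3]{Lev}.

\begin{thm}[{\cite{Bow}, \cite[Theorem 5.1]{Lev}; see \cite[Sections 1.4 and 2.1]{HM}}]\label{thm:jsj}
Suppose that $G$ is one-ended and not a closed surface group. Then $G$ has an $\Aut(G)$-invariant bipartite splitting, the \emph{JSJ decomposition}, whose tree depends only on $\partial G$. Each large vertex $v$ is either \emph{rigid}, or carries the fundamental group of a compact surface $\Sigma_v$ whose boundary components correspond to the incident edges.

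Let $O\le\Out(G)$ consist of the classes which act trivially on $\Lambda$ and are inner on all cyclic and rigid vertex groups. Then $O$ has finite index, and there is a central extension
\[1\to\Tw(\Lambda)\to O\to\prod_{v\text{ surface}}M_v\to1.\]
Here $M_v$ is the finite-index subgroup of the mapping class group of the interior $\Sigma_v^\circ$ which preserves every boundary component with its orientation.
\end{thm}

\noindent The JSJ graph of a closed surface group is, by convention, a single surface vertex.

\section{Gluing along a tree}\label{sec:gluing}
\subsection{A combination theorem}
Let $\Gamma$ act cocompactly and without inversions on a tree $T$, with finitely generated vertex stabilisers. Then $\Gamma$ acts freely and cocompactly on a graph $X$ of the following form. For each vertex $a$ of $T$ there is a Cayley graph $X_a$ of $\Gamma_a$. For each edge $\eps=ab$ there is one $\Gamma_\eps$-orbit of edges from $X_a$ to $X_b$, whose endpoints form sets $X_a^\eps$ and $X_b^\eps$. We write $t(x)=a$ for $x\in X_a$.

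\begin{defn}
A \emph{coherent family} consists of the following $\Gamma$-equivariant data: a set $\frakS$; for each $U\in\frakS$, a non-empty subtree $T_U$ (its \emph{support}) and a hyperbolic space $\C U$; and for each vertex $a$, a complemented HHG structure for $\Gamma_a$ on $X_a$, with index set $\frakS_a=\{U:a\in T_U\}$ and coordinate spaces $\C U$. We require the following, with uniform constants.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} For each edge $\eps=ab$ there is a domain $S_\eps$ such that $\frakS_a\cap\frakS_b$ is the set of domains nested in $S_\eps$, both at $a$ and at $b$. The two structures induce the same relations on this set.
\item\label{C2} If $U\nest S_\eps$, the ends of any edge of $X$ over $\eps$ have close projections to $\C U$. If $U\in\frakS_a-\frakS_b$, then $\pi_U(X_a^\eps)$ is bounded, and it is close to $\rho^V_U$ for every $V\nest S_\eps$ for which the latter is defined.
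\item\label{C3} The sets $\rho^V_U$ given by any two vertices of $T_U\cap T_V$ are close.
\item\label{C4} If $t(x)\in T_W$ and $\eps=ab$ is any edge of $T_W$, then there is $y\in X_a^\eps$ such that $\pi_U(y)$ is close to $\pi_U(x)$ for all $U\nest W$.
\end{enumerate}
\end{defn}

\noindent We stress that the constants in \ref{C3} and \ref{C4} may not depend on distances in $T$.

\begin{thm}\label{thm:comb}
If there is a coherent family, then $\Gamma$ is a HHG.
\end{thm}
\begin{proof}
By \ref{C1}, $U\nest V$ implies $T_V\subseteq T_U$. If $T_U$ and $T_V$ meet, then the relation between $U$ and $V$, and their join, are the same at all common vertices. Moreover $T_{U\vee V}=T_U\cap T_V$. Set $T_\emptyset=T$. We often use that finitely many pairwise intersecting subtrees have a common vertex.

\smallskip\noindent\emph{Domains.} To the \emph{old} domains $\frakS$ we add a symbol $V^*$, with support $T_V$, for each $V\in\frakS\cup\{\emptyset\}$. Old domains with intersecting supports keep their relations. For old $U$, we declare
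\[W^*\nest V^*\iff V\nest W,\qquad U\nest V^*\iff U\perp V,\qquad U\perp V^*\iff U\nest V.\]
All remaining pairs are transverse. Nesting is a partial order with maximum $\emptyset^*$ and chains of bounded length, and orthogonality passes to nested domains. There are finitely many $\Gamma$-orbits. Containers in an old domain come from any vertex of its support. The container of $U$ in $V^*$ is $(U\vee V)^*$. The container of $W^*$ in $V^*$ is $W\wedge V^\perp$, computed at a vertex of $T_W$.

\smallskip\noindent\emph{Coordinates.} Form $\C V^*$ from $T_V$ by joining two vertices whenever they lie in some $T_W$ with $V\propnest W$. Let $[a,b]$ be a geodesic of $T_V$. The nearest-point projection of $T_V$ to $[a,b]$ does not increase distances in $\C V^*$. So some geodesic of $\C V^*$ from $a$ to $b$ has its vertices on $[a,b]$, in order. Also, every path from $a$ to $b$ in $\C V^*$ passes within distance one of each vertex of $[a,b]$. By the bottleneck criterion \cite{Man}, the graphs $\C V^*$ are uniformly hyperbolic.

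Let $\pi_{V^*}(x)$ be the vertex of $T_V$ nearest to $t(x)$. For old $U$, the projection $\pi_U(x)$ is already given if $t(x)\in T_U$. Otherwise, the geodesic from $T_U$ to $t(x)$ starts with an \emph{exit edge} $\eps$ at a vertex $a\in T_U$, and we set $\pi_U(x)=\pi_U(X^\eps_a)$. These maps are equivariant and coarsely onto, and they are coarsely Lipschitz by \ref{C2}.

For old domains with intersecting supports, let $\rho^V_U$ be the union of the sets in \ref{C3}. For disjoint supports, let it be the constant value of $\pi_U$ over $T_V$. If $V^*\trans U$, then $\rho^V_U$ is defined, and we set $\rho^{V^*}_U=\rho^V_U$. Finally, whenever $\rho^U_{V^*}$ or $\rho^{U^*}_{V^*}$ is required, let it be the projection of $T_U$ to $T_V$. In these cases $U$ is not nested in $V$, so this set is a point or the coned-off subtree $T_{U\vee V}$. We record:
\begin{itemize}
\item[$(\dagger)$] Let $Z$ be $V$ or $V^*$, let $t(x)\in T_V$, and let $\rho^Z_W$ be defined. Then $\pi_W(x)$ is close to $\rho^Z_W$, unless $W$ is old and $t(x)\in T_W$.
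\end{itemize}
This is immediate unless $W$ is old and $T_W$ meets $T_V$. In that case the exit edge from $T_W$ to $t(x)$ lies in $T_V$, and \ref{C2} applies.

\smallskip\noindent\emph{Consistency.} Consider two transverse domains and a point $x$. If the supports are disjoint, then $t(x)$ lies on one side of an edge separating them. In the domain supported on the other side, the projection of $x$ equals the relative projection. So suppose that the supports $T_U$ and $T_V$ meet.
\begin{itemize}
\item For $U^*\trans V^*$, one of the two projections of $t(x)$ lies in $T_U\cap T_V$.
\item For $U\trans V^*$, either $\pi_{V^*}(x)\in T_U$, or the exit edge from $T_U$ to $t(x)$ lies in $T_V$ and \ref{C2} applies.
\item For $U\trans V$, we may assume $t(x)\notin T_U\cap T_V$. Let $\eps$ be the exit edge from $T_U\cap T_V$ to $t(x)$, at the vertex $a$. If $\eps$ lies in one of the supports, use \ref{C2}. Otherwise $x$ has the same two coordinates as the points of $X_a^\eps$, and we use consistency at $a$.
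\end{itemize}
For the second consistency condition, note that two nested domains arise from $U,V$ which are nested or orthogonal. Their relative projections to $W$ are close by $(\dagger)$, applied over a vertex of $T_U\cap T_V$, unless $W$ is an old domain of that vertex. In that case they are close by \ref{F1}.

\smallskip\noindent\emph{Partial realisation.} A pairwise orthogonal family consists of old domains $U_i$ and at most one $V^*$, in which case all $U_i\nest V$. Let $a$ be the prescribed vertex of $T_V$, or any common vertex of the $T_{U_i}$ if there is no $V^*$. Realise the $U_i$-coordinates in $X_a$, and then apply \ref{F2} for $V$ if it is present and non-empty. By \ref{F1}, the resulting point satisfies the requirements for domains in $\frakS_a$. The others follow from $(\dagger)$.

\smallskip\noindent\emph{Bounded geodesic image and large links in an old domain $W$.} Given $x$, put $x'=x$ if $t(x)\in T_W$. Otherwise let $\eps$ be the exit edge from $T_W$, at $a$, choose $x'\in X_a^\eps$, and put $W_x=W\wedge S_\eps\propnest W$. Let $U\nest W$. If $U$ is not nested in $W_x$, then $\pi_U(x')$ is close to $\pi_U(x)$. If it is, then $\pi_W(x)$ is close to $\rho^U_W$ by \ref{C2}. Treat $y$ in the same way. By \ref{C4}, we may move $x'$ and $y'$ to a common vertex space, changing their coordinates below $W$ by a bounded amount. Both axioms now follow from those at that vertex, adding $W_x$ and $W_y$ to the list for large links.

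\smallskip\noindent\emph{The same axioms in $V^*$.} Put $a=\pi_{V^*}(x)$ and $b=\pi_{V^*}(y)$. If $x$ and $y$ have different projections to some domain, its support meets $[t(x),t(y)]$. So the projection of that support to $T_V$ meets $[a,b]$. This gives bounded geodesic image.

Let $a=a_0,\dots,a_n=b$ be a geodesic of $\C V^*$ lying in order on $[a,b]$. Each $[a_{i-1},a_i]$ is an edge of $T$, or lies in some $T_{V_i}$ with $V\propnest V_i$. List the domains $V_i^*$, and the complements $V^\perp$ computed at $a_0,\dots,a_n$. Consider a domain properly nested in $V^*$ and not nested in a listed one.

Suppose that it is $U^*$. Since $T_U$ is coned off in $\C V^*$, it meets at most three of the segments $[a_{i-1},a_i]$. Each intersection has diameter at most one in $\C U^*$, because $U\vee V_i\ne U$. So $d_{U^*}(x,y)\le3$.

Suppose that it is an old domain $U$. Then $T_U$ meets $T_V$ and contains no $a_i$. Either $T_U$ misses $[t(x),t(y)]$, or it meets this geodesic in the interior of one segment $[a_{i-1},a_i]\subseteq T_{V_i}$. In the second case $U$ is neither nested in nor orthogonal to $V_i$, and both exit edges lie in $T_{V_i}$. So $\pi_U(x)$ and $\pi_U(y)$ are both close to $\rho^{V_i}_U$. This proves large links.

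\smallskip\noindent\emph{Uniqueness.} Suppose that $x$ and $y$ are $r$-close in every coordinate. As above, $[t(x),t(y)]\cap T_V$ is a union of at most $r$ segments, each an edge or contained in the support of a larger domain. By downward induction on $V$, its length is bounded in terms of $r$. For $V=\emptyset$, this bounds $d_T(t(x),t(y))$.

We now induct on this distance. If it is zero, use uniqueness at the vertex. Otherwise let $\eps$ be the first edge from $a=t(x)$ towards $t(y)$. Apply \ref{C4} with $W=S_\eps$ to get $x'\in X_a^\eps$. In the domains of $\frakS_a$ not nested in $S_\eps$, the point $x'$ projects close to $y$. So $d_X(x,x')$ is bounded in terms of $r$. Cross the edge at $x'$ and apply the inductive hypothesis with a larger $r$.
\end{proof}

\subsection{Gluing rulers}
The next lemma supplies shared coordinate spaces for Dehn twists. Summing local values along a path would give an error proportional to its length. Instead we take midpoints over all intermediate points at once.

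\begin{lem}\label{lem:rulers}
Let $R$ be a tree and $Y$ a set, with a non-empty subtree $R_y\subseteq R$ for each $y\in Y$. For a vertex or edge $a$ of $R$, put $Y_a=\{y:a\subseteq R_y\}$, and suppose that these sets are non-empty. Suppose that $\phi(x,y)$ is defined whenever $R_x$ meets $R_y$, and is a $D$-ruler on $Y_a$ for every vertex $a$. Then $\phi$ extends to a $7D$-ruler on $Y$. The extension commutes with isomorphisms of the data and with changing the sign of $\phi$.
\end{lem}
\begin{proof}
For a segment $[a,b]$, let $Y_{ab}$ be the union of the sets $Y_\eps$ over its edges. We define $\phi(x,y)$ by induction on $n=d(R_x,R_y)$. At the same time we prove, for segments of length $n$, that
\begin{equation}\label{eq:aligned}
\Delta(x,y,z)\le D\qquad\text{for }x\in Y_a,\ y\in Y_b,\ z\in Y_a\cup Y_{ab}\cup Y_b.
\end{equation}
The case $n=0$ is given. Note that $\Delta$ is symmetric in its arguments.

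Let $[a,b]$ be the bridge from $R_x$ to $R_y$, of length $n\ge1$. The function $f_{xy}(z)=\phi(x,z)+\phi(z,y)$ is already defined on $Y_{ab}$. Take $z\in Y_\eps$ and $z'\in Y_{\eps'}$, where $\eps$ is no further from $a$ than $\eps'$. The triples $(x,z,z')$ and $(z,z',y)$ are covered by \eqref{eq:aligned} for shorter segments. So $|f_{xy}(z)-f_{xy}(z')|\le2D$. Define
\[\phi(x,y)=\tfrac12\left(\sup f_{xy}+\inf f_{xy}\right).\]
This is antisymmetric, and $\Delta(x,y,z)\le D$ for all $z\in Y_{ab}$.

Now take any segment $[a,b]$ of length $n$, and $x,y,z$ as in \eqref{eq:aligned}. Suppose first that $z\in Y_{ab}$. If $x$ or $y$ lies in $Y_{ab}$, we can shorten the segment. Otherwise it is the bridge, and we have just proved the claim.

By symmetry it remains to consider $z\in Y_a-Y_{ab}$. If $x\in Y_{ab}$, exchange $x$ and $z$. If $y\in Y_{ab}$, shorten the segment. Otherwise $[a,b]$ is the bridge for both $(x,y)$ and $(z,y)$. By induction, $f_{xy}-f_{zy}$ is everywhere within $D$ of $\phi(x,z)$. The same is then true of the difference of the midpoints of their ranges. This proves \eqref{eq:aligned}.

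Finally, given any $x,y,z$, choose vertices in their subtrees, with median $m$. Let $x'$ belong to the set of the first edge from $m$ towards the vertex chosen for $x$, or let $x'=x$ if that vertex is $m$. Choose $y'$ and $z'$ likewise. By \eqref{eq:aligned}, $\phi(x,y)$ is within $2D$ of $\phi(x,x')+\phi(x',y')+\phi(y',y)$. Summing cyclically gives $\Delta(x,y,z)\le6D+\Delta(x',y',z')\le7D$. The definition involved no choices and commutes with a change of sign.
\end{proof}

\section{When Aut is virtually a HHG\ldots}\label{sec:positive}
In this section $G$, $T$, $\Lambda$ and $O$ are as in Theorem~\ref{thm:jsj}. Let $\Gamma\le\Aut(G)$ be the preimage of $O$. It acts on $T$ with quotient $\Lambda$.

\subsection{Vertex stabilisers and their quasimorphisms}
Let $u$ be a large vertex of $T$, of type $v$. Let $P_u$ be the image of $\Gamma_u$ in $\Aut(G_u)$. If $v$ is rigid, then $P_u\cong G_u$. If $v$ is a surface vertex, then $P_u$ is the preimage of $M_v$. By the Birman exact sequence, it has finite index in $\MCG(\Sigma_v^\circ-\{p\})$, where $p$ is a basepoint.

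Each class in $\Tw(\Lambda)$ has exactly one representative which is trivial on $G_u$. These representatives form a normal subgroup $Z_u$ of $\Gamma_u$, which is central because it injects into the centre of $O$. If $\eps=uw$ is an edge, then $Z_u\le\Gamma_\eps$ and $\Gamma_w=\Gamma_\eps\langle\ad(c_w)\rangle$, where $\ad(c_w)$ is central in $\Gamma_w$. So we have central extensions
\begin{gather}
1\to Z_u\to\Gamma_u\to P_u\times\prod_{v'\ne v}M_{v'}\to1,\label{eq:large}\\
1\to Z_u\times\langle\ad(c_w)\rangle\to\Gamma_w\to\prod_{v'}M_{v'}\to1.\label{eq:cyclic}
\end{gather}

We give $P_u$ a complemented HHG structure, with a minimal domain $\gamma_\eps$ for each edge $\eps$ at $u$.
\begin{itemize}
\item If $v$ is rigid, then $G_u$ is hyperbolic relative to its edge groups, which form a malnormal quasiconvex family. We use the structure of \cite[Section 9]{BHS}. It has a maximal domain, for the coned-off Cayley graph, and pairwise transverse domains $\gamma_\eps$, for the peripheral cosets. The coordinate $\gamma_\eps$ is measured by a ruler on $P_u$: the signed distance between equivariantly chosen nearest points on the coset.
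\item If $v$ is a surface vertex, we use the structure of Section~\ref{sec:mcg}. Let $\eps$ have type $e$. Up to the action of $G_u$, we may place $p$ in a collar of the boundary component $e$, so that $G_\eps$ is the fundamental group of the collar. Let $\gamma_\eps$ be the annulus around the inner boundary of the collar, and let $\Sigma_\eps$ be the complement of the collar. The coordinate $\gamma_\eps$ is measured by a ruler on $P_u$: its value on $(g,h)$ is the average twisting between curves of $g\mu$ and of $h\mu$.
\end{itemize}
In the surface case, elements of $\Gamma_\eps$ are represented by homeomorphisms supported on $\Sigma_\eps$. Indeed, every class of $M_v$ has such a representative, and two automorphisms of $G_u$ which fix $G_\eps$ and have the same outer class differ by a power of the twist about $\gamma_\eps$. Forgetting $p$ identifies the interior of $\Sigma_\eps$ with $\Sigma_v^\circ$, up to isotopy and $\Gamma_\eps$-equivariantly.

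\begin{lem}\label{lem:q}
For each edge $e$ of $\Lambda$ at $v$, there is a homogeneous quasimorphism $q_e$ on $\Gamma_u$, factoring through $P_u$, with the following properties for all edges $\eps=uw$.
\begin{enumerate}
\item If $\eps$ is not of type $e$, then $q_e$ vanishes on $\Gamma_\eps$.
\item If $\eps$ is of type $e$, then $q_e(\ad(c_w^n))=n$ whenever $c_w^n\in G_\eps$. After the ruler of $\gamma_\eps$ is rescaled by a constant depending only on $e$, it agrees with the ruler of $q_e$ on each $\Gamma_\eps$-orbit, up to sign and bounded error.
\end{enumerate}
\end{lem}
\begin{proof}
If $v$ is rigid, then $\Gamma_\eps$ has image $G_\eps$ in $G_u$. Homomorphisms from the peripheral subgroups of a relatively hyperbolic group to $\R$ extend simultaneously to a homogeneous quasimorphism \cite{HO}, and this gives $q_e$.

For surfaces we use translation numbers. Let $F$ be a hyperbolic surface with a boundary circle $e$. A mapping class fixing $\partial F$ pointwise has a lift to the universal cover which fixes a chosen boundary line over $e$ pointwise. This lift acts on the linearly ordered set of the other ideal points, commuting with the deck translation along that line. Its translation number $t_e^F$ is a homogeneous quasimorphism. It is $\pm1$ on the twist about $e$. It vanishes on the other boundary twists, and on classes fixing an essential arc which starts on $e$. It can be computed from any one orbit, so it is unchanged on passing to an essential hyperbolic subsurface which contains $e$ and supports the class.

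Represent an element of $P_u$ by a homeomorphism fixing $p$ and $\partial\Sigma_v$ pointwise, and evaluate
\[t_e^{\Sigma_v}-t_e^{\Sigma_v-\{p\}}.\]
The two terms agree on the boundary twists, which are central. So this is a homogeneous quasimorphism on $P_u$. On $\Gamma_\eps$, use representatives supported on $\Sigma_\eps$. If $\eps$ is not of type $e$, both terms equal $t_e^{\Sigma_\eps}$. If $\eps$ is of type $e$, the second term vanishes, because an arc from $e$ to $p$ is fixed. The first is then the translation number on the $\Sigma_\eps$-side of $\gamma_\eps$. As the other side is fixed, this is the twisting about $\gamma_\eps$ up to bounded error. The twist about $\gamma_\eps$ acts on $G_u$ as conjugation by a generator of $G_\eps$, so it remains to multiply by $\pm[G_w:G_\eps]$.
\end{proof}

We rescale the rulers as in the lemma. We choose the $q_e$ for one vertex of each type, and transport them to the others by conjugation. We set $q_e=0$ on $\Gamma_u$ if $e$ is not incident to $v$.

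Let $\eps=uw$ have type $e$. By Lemma~\ref{lem:q}, the restriction of $q_e$ to $\Gamma_\eps$ extends to a homogeneous quasimorphism
\[\tau_e\colon\Gamma_w\to\R\qquad\text{with}\qquad\tau_e(\ad(c_w))=1.\]
It does not depend on the edge of type $e$ at $w$, since $\ad(c_w)$ is central and permutes these edges transitively. On the kernel of \eqref{eq:cyclic}, it equals the function $x_e$ of \eqref{eq:x}. For $e,f\in E_w$, the difference $\tau_f-\tau_e$ descends to a homogeneous quasimorphism
\[\theta_{fe}\colon O=\Gamma_w/\langle\ad(c_w)\rangle\to\R.\]
This does not depend on the lift $w$, and restricts to $x_f-x_e$ on $\Tw(\Lambda)$.

\begin{prop}\label{prop:out}
The group $O$ is a HHG.
\end{prop}
\begin{proof}
By \eqref{eq:twists}, a suitable set of the $\theta_{fe}$ restricts to a basis of $\Hom(\Tw(\Lambda),\R)$. Apply Lemma~\ref{lem:product} and Proposition~\ref{prop:nonor}. Apart from the latter, this is the argument of \cite{HM}.
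\end{proof}

\subsection{The coherent family}
\begin{thm}\label{thm:positive}
If $G$ is acyclically branched, then $\Gamma$ is a HHG.
\end{thm}
\begin{proof}
We construct a coherent family and apply Theorem~\ref{thm:comb}.

\smallskip\noindent\emph{Step 1: the vertex structures.} Let $z$ be a cyclic vertex of $\Lambda$, and let $y\ne z$ be another vertex of $\Lambda$. We choose an edge $b(y,z)\in E_z$. If $z$ lies on no cycle, take the unique edge at $z$ which leads to the component of $\Lambda-\{z\}$ containing $y$. If $z$ lies on a cycle, it has valence two by hypothesis, and we take one of its edges, the same for all $y$. In either case,
\begin{equation}\label{eq:base}
b(y,z)=b(y',z)\quad\text{if $y$ and $y'$ are adjacent and different from $z$.}
\end{equation}

For a large vertex $u$ of type $v$, apply Lemma~\ref{lem:product} to \eqref{eq:large}, with the quasimorphisms
\[\eta_f=\theta_{fb}+q_b-q_f,\qquad z\text{ cyclic},\quad b=b(v,z),\quad f\in E_z-\{b\}.\]
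For a cyclic vertex $w$ of type $y$, apply it to \eqref{eq:cyclic}, with the quasimorphisms $\tau_f$ for $f\in E_y$, together with
\[\theta_{fb},\qquad z\ne y\text{ cyclic},\quad b=b(y,z),\quad f\in E_z-\{b\}.\]
Both families restrict to bases on the respective kernels, by \eqref{eq:twists} and because the $q_e$ vanish on $Z_u$.

\smallskip\noindent\emph{Step 2: matching the domains.} Let $\eps=uw$ have type $e=vy$. Let $S_\eps$ be the domain of $\Gamma_u$ whose entry in $P_u$ is $\gamma_\eps$ in the rigid case and $\Sigma_\eps\cup\gamma_\eps$ in the surface case, and whose other entries are maximal. (We omit $\Sigma_\eps$ if it is a pair of pants.) We identify the lattice below $S_\eps$ with the whole lattice of $\Gamma_w$, factor by factor.

The factors $M_{v'}$ with $v'\ne v$ appear on both sides. In the surface case, the domains of $\Sigma_\eps$ are identified with those of $\Sigma_v^\circ$. If $f\in E_z$ with $z\ne y$, then $\eta_f=\theta_{fb}$ on $\Gamma_\eps$, and this is one of the quasimorphisms of $\Gamma_w$ by \eqref{eq:base}. It remains to treat $z=y$.
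\begin{itemize}
\item If $b(v,y)=e$, then on $\Gamma_\eps$ we have $\eta_f=\theta_{fe}+\tau_e=\tau_f$ for all $f\in E_y-\{e\}$.
\item If $b=b(v,y)\ne e$, then $y$ lies on a cycle, so $E_y=\{b,e\}$. On $\Gamma_\eps$ we have $\eta_e=\theta_{eb}-\tau_e=-\tau_b$.
\end{itemize}
In both cases we obtain, up to sign, exactly the $\tau_f$ with $f\ne e$. We match the remaining quasimorphism $\tau_e$ with $\gamma_\eps$. Their rulers agree up to sign and bounded error, by Lemma~\ref{lem:q}.

These identifications are $\Gamma$-equivariant and preserve the relations. Let $\frakS$ be the set of classes of vertex domains which they generate. Since $T$ is a tree, each class has at most one member at each vertex, and these vertices span a subtree. So \ref{C1} holds.

\smallskip\noindent\emph{Step 3: the shared coordinate spaces.} Apart from those which were assigned a point, there are three kinds of classes $U$.

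\emph{Non-annular subsurfaces.} The coordinate space depends only on the subsurface. The homeomorphisms of Step 2 therefore identify the spaces at all vertices of $T_U$ isometrically.

\emph{Annuli other than the $\gamma_\eps$.} At a vertex $a$ of $T_U$, let $Y_a$ be the set of curves crossing $U$, with the twisting ruler. Along an edge $\eps$ of $T_U$, identify curves by the same homeomorphisms. The rulers agree exactly on the identified curves, up to sign. Choose the signs coherently along $T_U$; this choice is unique up to a global sign. Lemma~\ref{lem:rulers} gives a ruler on $\bigcup Y_a$, and we let $\C U$ be its quasiline. A curve which can be transported along a path of $T_U$ is thus a \emph{single vertex} of $\C U$, however long the path.

\emph{Lines}, meaning classes made of the quasimorphisms of Step 1 and of the domains $\gamma_\eps$. Each $X_a$ with $a\in T_U$ carries a ruler, and we again choose coherent signs. At a cyclic vertex, put $Y_w=X_w$. At a large vertex, let $Y_u$ be the union of $X_u$ and of the sets $X_w^\eps$, over the edges $\eps=uw$ of $T_U$. For two points of the same $X_w^\eps$, use the ruler of $X_w$. For any other pair in $Y_u$, replace each point of an $X_w^\eps$ by its neighbour in $X_u^\eps$, and use the ruler of $X_u$. By Step 2 this is a ruler on $Y_u$. Its constant is uniform, as there are finitely many orbits of edges. The rulers now agree exactly on overlaps, so Lemma~\ref{lem:rulers} again gives a quasiline $\C U$.

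In the last two cases, $\C U$ is uniformly quasi-isometric to the former coordinate space at each vertex, compatibly with the projections. As $U$ is minimal for nesting, this replacement preserves the HHG axioms at the vertices. The constructions are canonical up to the sign of the rulers, so $\Gamma$ acts on the whole family by isometries.

\smallskip\noindent\emph{Step 4: verification.} For the first part of \ref{C2}, equivariance reduces us to a single edge of $X$ over $\eps$. There are finitely many lines below $S_\eps$. For the other domains, the two ends of the edge give two fixed finite sets of curves, and their subsurface projections are uniformly close.

For the second part, $\frakS_w$ is contained in $\frakS_u$. A domain of $\frakS_u-\frakS_w$ whose space is not a point belongs to the factor $P_u$. In the surface case it is cut by the core of $\gamma_\eps$. This curve is fixed by $\Gamma_\eps$, and is disjoint from the boundary of every domain below $S_\eps$, so the claim follows. In the rigid case, $X_u^\eps$ maps to a bounded neighbourhood of the coset $\gamma_\eps$, and $\rho^{\gamma_\eps}_U$ is the projection of that coset.

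For \ref{C3}, let $\eps$ be an edge of $T_U\cap T_V$. If $U$ is a line, it is a direct factor of the lattice below $S_\eps$, so $\rho^V_U$ is not defined. Otherwise $\rho^V_U$ is the projection of the curves of $\partial V$ which cut $U$. By Step 3, this is exactly the same subset of $\C U$ at both ends of $\eps$. Hence it is the same at all vertices of $T_U\cap T_V$.

For \ref{C4}, let $t(x)\in T_W$ and let $\eps=uw$ be an edge of $T_W$. Then $W$ is an orthogonal union of non-annular subsurfaces, annuli and lines. Project the marking given by $x$ to the non-annular components, as in \cite{MM,Beh}. This gives a finite set of curves $\nu$ which fills them, has uniformly bounded intersection numbers, and has the same projections as $x$ to all their subsurfaces, up to a uniform error. In the non-orientable case, replace $\nu$ by $\nu\cup J\nu$, which has the same properties since the projections of $x$ are $J$-invariant.

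Transport $\nu$ to $w$ along $T_W$. By Step 3, this does not change its projections. The possible pairs $(W,\nu)$ at $w$ form finitely many orbits under $\prod M_v$. So there is $y\in X_w$ whose curves have bounded intersection with $\nu\cup\partial W$. Next, adjust the annular components of $W$ by Dehn twists about them, which preserve $\nu$. Finally, adjust the lines by the kernel of \eqref{eq:cyclic}, which affects no other coordinate. As $X_w^\eps$ is coarsely dense in $X_w$, this proves \ref{C4} at $w$. By \ref{C2}, it holds at $u$ as well.
\end{proof}

\section{\ldots and when it is not}\label{sec:negative}
\subsection{Centralisers in highest Abelian subgroups}
\begin{defn}
A finitely generated free Abelian subgroup $Z\le\Gamma$ is \emph{highest} if every element commuting with a finite-index subgroup of $Z$ has a positive power in $Z$. For $g\in\Gamma$, let $Z(g)\subseteq Z\otimes\R$ be the span of the elements of $Z$ which commute with some positive power of $g$.
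\end{defn}

\begin{prop}\label{prop:obstruction}
Let $\Gamma$ be virtually a HHG, and let $Z\le\Gamma$ be highest. There is a basis of $Z\otimes\R$ such that every $Z(g)$ is spanned by a subset of this basis.
\end{prop}

\noindent The main step is that highest subgroups are hierarchically quasiconvex. For subgroups whose rank is that of $\Gamma$, this is proved in \cite[Section 3.1]{HM}. Abelian subgroups and their centralisers are studied in much greater depth by Azuelos and Hagen \cite{AH}, and we claim no novelty for this step.

\begin{proof}
We may pass to finite-index subgroups of $\Gamma$ and $Z$. So let $\Gamma$ be a HHG, with basepoint $x_0$. By \cite[Proposition 2.17]{HRSS}, there is a $Z$-invariant set $\mathcal U$ of at least $\operatorname{rank}Z$ pairwise orthogonal domains, such that $Zx_0$ projects to a quasiline in each of them, and to uniformly bounded sets in all other domains. In particular, the ranks of free Abelian subgroups of $\Gamma$ are bounded.

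The centraliser of $Z$ permutes $\mathcal U$ and the endpoints of these quasilines. Let $C$ be its finite-index subgroup fixing all of them, and replace $Z$ by $Z\cap C$. The homogeneous Busemann quasimorphisms give a map $\beta\colon C\to\R^{\mathcal U}$, which is linear on $Z$. As $Z$ is highest, $\beta(C)$ lies in the span of $\beta(Z)$.

Let $H$ be the hull of $Zx_0$. By partial realisation and \ref{F3}, any choice of one point on each quasiline is coarsely realised by a point of $H$. Each element of $Z$ moves the points of $H$ a bounded amount in every coordinate, and hence a bounded distance. So if $gx_0$ is near $H$, then $g$ conjugates a fixed generating set of $Z$ into a fixed finite set. Such elements $g$ lie in finitely many cosets of $C$. Therefore $H$ lies in a bounded neighbourhood of $Cx_0$, and $\beta(C)$ is coarsely dense in $\R^{\mathcal U}$.

It follows that $\beta$ identifies $Z\otimes\R$ with $\R^{\mathcal U}$, and this provides the basis. It also follows that $Zx_0$ is at finite Hausdorff distance from $H$, so $Z$ is hierarchically quasiconvex.

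Now fix $g$. A finite-index subgroup of $Z\cap Z(g)$ and a power of $g$ generate an Abelian group. Among free Abelian subgroups which virtually contain it, choose $Z'$ of maximal rank. Then $Z'$ is highest, and $B=Z\cap Z'$ spans $Z(g)$. An intersection of two hierarchically quasiconvex subgroups is hierarchically quasiconvex \cite[Section 3.1]{HM}, so $B$ is. Let $\mathcal U'$ be the set of coordinates which do not vanish on $B$. If $z\in Z$ and $\beta(z)$ is near $\R^{\mathcal U'}$, then $zx_0$ is near $Bx_0$ in every domain, and hence near $Bx_0$. Thus $B$ spans $\R^{\mathcal U'}$.
\end{proof}

\subsection{One-ended groups}
Let $A$ be one-ended, torsion-free and hyperbolic; it may be a closed surface group. In each JSJ surface, choose a maximal family of disjoint, pairwise non-isotopic, two-sided curves, none of which is boundary-parallel or bounds a disc or a M\"obius band. The complementary pieces are pairs of pants and twice-holed projective planes, whose interiors have finite mapping class groups. Refine the JSJ decomposition along these curves, inserting a cyclic vertex of valence two for each. We get a bipartite splitting, with tree $T'$ and graph $\Lambda'$. Put $Q=\Tw(\Lambda')$.

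Fix a cyclic vertex $w$ of $T'$, if there is one. Let $Z\le\Aut(A)$ consist of the automorphisms which fix $w$ and represent elements of $Q$. As in \eqref{eq:cyclic}, $Z\cong Q\times\langle\ad(c_w)\rangle$. The functions $x_e$, for $e\in E_w$, are linearly independent on $Z$. For each large vertex $u$ of $T'$, choose $g_u\in A$ fixing $u$ and no edge.

\begin{lem}\label{lem:highest}
If $\Out(A)$ is infinite, then $Q$ is non-trivial. The subgroup $Z$ is highest in $\Aut(A)$. If $uw$ is an edge of type $e$, then $Z(\ad(g_u))=\{x_e=0\}$.
\end{lem}
\begin{proof}
If $Q$ is trivial, then no curves were chosen, so $\Out(A)$ is finite by Theorem~\ref{thm:jsj}.

Suppose that an outer automorphism commutes with a finite-index subgroup of $Q$. After taking a power, it induces on each JSJ surface a mapping class which commutes with powers of the twists about the chosen curves. This class preserves the curves; see \cite{Stu} for the non-orientable case. A further power is trivial on the complementary pieces, and so lies in $Q$ by Theorem~\ref{thm:jsj}. Now an automorphism commuting with a finite-index subgroup of $Z$ fixes a power of $c_w$. A power of it represents an element of $Q$, and must fix $w$. So $Z$ is highest.

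Roots are unique in $A$. Hence $\alpha$ commutes with a positive power of $\ad(g)$ exactly when $\alpha(g)=g$. The last claim follows from \eqref{eq:x}.
\end{proof}

We need one more source of highest subgroups. The group $\Aut(A)$ is acylindrically hyperbolic \cite{Gen}. Its infinite normal subgroup of inner automorphisms therefore contains a loxodromic element, which has virtually cyclic centraliser \cite{Osin}. So there is $a\in A$, not a proper power, whose stabiliser in $\Aut(A)$ is virtually $\langle\ad(a)\rangle$. We call such an element \emph{filling}. The subgroup $\langle\ad(a)\rangle$ is highest.

\begin{prop}\label{prop:cycle}
Suppose that $A$ is not acyclically branched. Then $\Aut(A)$ is not virtually a HHG. Neither is $\Aut(A)\times\Aut(B)$, for any one-ended torsion-free hyperbolic group $B$.
\end{prop}
\begin{proof}
Choose $w$ whose type has valence at least three and lies on an embedded cycle of the JSJ graph, hence of $\Lambda'$. Let $e$ and $e'$ be the edges of the cycle at this vertex, and let $f$ be a third edge there. Lift the cycle to a geodesic
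\[w,\ u_1,\ w_1,\ \dots,\ u_k,\ w'\]
of $T'$, with first edge of type $e$ and last edge of type $e'$. Extend it by an edge $w'u$ of type $f$, and put $L=Z(\ad(g_u))$.

Suppose that $\alpha\in Z$ fixes $g_u$. Then it fixes $u$, and so the whole geodesic. On $A_{u_k}$ it is an inner automorphism preserving two distinct edge groups, so it is trivial there. On $A_u$ it is an inner automorphism preserving an edge group and fixing $g_u$, so it is trivial there too. Computing $x_f-x_{e'}$ at the lift $w'$, we find that $x_f=x_{e'}$ on $L$.

Next, take $\alpha\in Z$ with $x_e(\alpha)=0$ and $x_{e'}(\alpha)=x_f(\alpha)=1$, and with trivial components in \eqref{eq:twists} at all other cyclic vertices. It is trivial on $A_{u_1}$. By \eqref{eq:x} it is then trivial on $A_{u_2},\dots,A_{u_k}$ and $A_u$ in turn. So $x_f$ does not vanish on $L$.

Suppose that there were a basis as in Proposition~\ref{prop:obstruction}. By Lemma~\ref{lem:highest}, $x_f$ and $x_{e'}$ would be multiples of two different coordinates. A coordinate subspace on which they agree is one on which both vanish. This contradicts what we have shown about $L$.

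For the product, use the same elements and the highest subgroup $Z\times\langle\ad(b)\rangle$, where $b\in B$ is filling.
\end{proof}

\subsection{Free products}
Let $G=A_1*\dots*A_k*F_r$, where $k\ge1$ and the $A_i$ are one-ended, torsion-free and hyperbolic. Consider the graph of groups with trivial edge groups which has a central vertex $A_1$, one edge from it to each other $A_i$, and $r$ loops at the centre. Assume that it has at least one edge, and let $S$ be its Bass--Serre tree. The vertices of $S$ correspond to the conjugates of the $A_i$. So $\Aut(G)$ permutes them, although it need not preserve adjacency.

Let $\Out^0(S)$ consist of the outer automorphisms which preserve $S$ and act trivially on the quotient graph. Such a class has a unique representative fixing a given edge of $S$. Hence each half-edge $h$ of the quotient, at a vertex with group $A_h$, determines an automorphism $\alpha_h$ of $A_h$. Since the $A_i$ have trivial centre, this identifies
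\begin{equation}\label{eq:tuples}
\Out^0(S)=\Big\{(\alpha_h)\in\prod_h\Aut(A_h):\text{half-edges at the same vertex give the same outer class}\Big\}.
\end{equation}
If the quotient has a single edge, then $\Out^0(S)$ has finite index in $\Out(G)$. See \cite{Lev,GL} for these facts.

\begin{prop}\label{prop:loop}
If $A$ is one-ended, torsion-free and hyperbolic, then $\Out(A*\Z)$ is virtually a HHG if and only if $\Out(A)$ is finite.
\end{prop}
\begin{proof}
By \eqref{eq:tuples}, $\Out(A*\Z)$ is virtually the group of pairs $(\alpha,\alpha')$ of automorphisms of $A$ with the same outer class. If $\Out(A)$ is finite, this is virtually $A\times A$.

Otherwise $Q$ is non-trivial, so we can choose $w$ with two distinct edges $e,f\in E_w$. By Lemma~\ref{lem:highest}, the pairs which lie in $Z\times Z$ form a highest subgroup. The elements $(\ad(g_u),1)$ and $(1,\ad(g_u))$ cut out in it the kernels of the four linear forms
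\[x_e(\alpha),\qquad x_f(\alpha),\qquad x_e(\alpha'),\qquad x_f(\alpha').\]
No two of these are proportional, but $x_f(\alpha)-x_e(\alpha)=x_f(\alpha')-x_e(\alpha')$. So their kernels cannot all be coordinate hyperplanes, and Proposition~\ref{prop:obstruction} applies.
\end{proof}

\begin{prop}\label{prop:three}
If $k+r\ge3$, then $\Out(G)$ is not virtually a HHG. If $k+r\ge2$, then $\Aut(G)$ is not virtually a HHG.
\end{prop}
\begin{proof}
Suppose that $k+r\ge3$, so the quotient graph has at least two edges. Choose a filling element in each $A_i$, and write $a_h$ for the one in $A_h$. Let $Z\le\Out^0(S)$ consist of the tuples $(\ad(a_h)^{x_h})$ with $x_h\in\Z$.

We claim that $Z$ is highest in $\Out(G)$. It is highest in $\Out^0(S)$, by \eqref{eq:tuples} and the choice of the $a_h$. So it suffices to show that an automorphism $\varphi$ preserves $S$ if its class commutes with a finite-index subgroup $Z'\le Z$.

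Let $N\le\Aut(G)$ be the preimage of $Z'$; it is normalised by $\varphi$. For each edge $\eps$ of $S$, the stabiliser $N_\eps$ maps isomorphically onto $Z'$. At an end of $\eps$ of type $h$, it acts on the vertex group through the powers $\ad(a')^{x_h}$, for a certain conjugate $a'$ of $a_h$. Another edge at that vertex has the same stabiliser exactly when these actions agree. That happens exactly when it has the same half-edge type and differs from $\eps$ by a power of $a'$. So the fixed subtree of $N_\eps$ is $F_\eps\cdot\eps$, where $F_\eps=\langle a'\rangle*\langle a''\rangle$ is generated by the elements attached to the two ends of $\eps$. As $G$ acts freely on edges, $F_\eps$ is the stabiliser of this subtree in $G$.

Let $P$ and $P'$ be the ends of $\eps$. The group $\varphi N_\eps\varphi^{-1}$ maps onto $Z'$ and fixes the vertices $\varphi P$ and $\varphi P'$. It therefore equals $N_{\eps'}$ for any edge $\eps'$ between them. Hence $\varphi(F_\eps)=F_{\eps'}$, and $F_{\eps'}$ is generated by its stabilisers of $\varphi P$ and $\varphi P'$. By ping-pong, distinct edges of $[\varphi P,\varphi P']$ lie in distinct orbits of the group generated by these two stabilisers. But they all belong to $F_{\eps'}\cdot\eps'$. So $\varphi P$ and $\varphi P'$ are adjacent, which proves the claim.

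We now work in the fundamental groupoid of the graph of groups. Let $t_1$ and $t_2$ be two distinct edges, oriented away from the centre, with initial half-edges $h_1,h_2$ and terminal half-edges $\bar h_1,\bar h_2$. Write $a=a_{h_1}=a_{h_2}$. Up to an overall sign convention, elements of $Z$ fix the vertex groups and send
\[t_i\longmapsto a^{x_{h_i}}\,t_i\,a_{\bar h_i}^{-x_{\bar h_i}}.\]
Choose $b\in A_1-\langle a\rangle$ and put $s=t_1a_{\bar h_1}t_1^{-1}$. Define three automorphisms, each fixing the vertex groups and all other edges:
\[\Psi_1\colon t_1\mapsto bt_1,\qquad\Psi_2\colon t_2\mapsto bt_2,\qquad\Psi_3\colon t_2\mapsto st_2.\]
An element of $Z$ conjugates $s$ by $a^{x_{h_1}}$. So these automorphisms commute, respectively, with the hyperplanes
\[x_{h_1}=0,\qquad x_{h_2}=0,\qquad x_{h_1}=x_{h_2}.\]
None of them has a positive power in $Z$. For $\Psi_1$ and $\Psi_2$ this follows from \eqref{eq:tuples}. Positive powers of $\Psi_3$ send the ends of a lift of $t_2$ to vertices at distance three. As $Z$ is highest, the subspaces $Z(\Psi_i)$ are exactly the three hyperplanes above. They cannot all be coordinate hyperplanes, so $\Out(G)$ is not virtually a HHG.

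Finally, suppose that $k+r\ge2$. Apply the construction to $G*B$, where $B$ is a closed hyperbolic surface group and $t_2$ is the edge leading to $B$. Then $Z$ and the $\Psi_i$ lie in the subgroup
\[\Aut(G)\times\langle\ad(a_{\bar h_2})\rangle\le\Aut(G)\times\Aut(B)\le\Out(G*B),\]
in which $Z$ is still highest. So $\Aut(G)\times\Z$ is not virtually a HHG, and therefore neither is $\Aut(G)$.
\end{proof}

\subsection{The classification}\label{sec:end}
\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
By the theorems of Grushko and Stallings, $G=A_1*\dots*A_k*F_r$, where each $A_i$ is one-ended, torsion-free and hyperbolic.

Suppose that $k=0$. For $r\le1$ both groups are finite. For $r=2$ they are virtually the mapping class groups of the once- and twice-punctured torus. For $r\ge3$ they have exponential Dehn function \cite{BV}, so they are not virtually HHGs \cite[Section 7]{BHS}.

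Suppose that $G$ is one-ended. If it is a closed surface group, then $\Out(G)$ and $\Aut(G)$ are virtually the mapping class groups of the surface with no puncture and with one puncture. These are HHGs by Section~\ref{sec:mcg}. Otherwise, Proposition~\ref{prop:out} covers $\Out(G)$, while Theorem~\ref{thm:positive} and Proposition~\ref{prop:cycle} cover $\Aut(G)$.

In all remaining cases, $\Aut(G)$ is not virtually a HHG by Proposition~\ref{prop:three}. The same proposition rules out $\Out(G)$ when $k+r\ge3$. The case $(k,r)=(1,1)$ is Proposition~\ref{prop:loop}. If $(k,r)=(2,0)$, then $\Out(G)$ is virtually $\Aut(A_1)\times\Aut(A_2)$ by \eqref{eq:tuples}. Products of HHGs are HHGs, so the one-ended case and Proposition~\ref{prop:cycle} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
The JSJ graph of $G$ is a tripod with a cyclic centre \cite[Section 3.2]{HM}, so $G$ is acyclically branched. Let $H$ be the kernel of a homomorphism $G\to\Z/2$ which is non-trivial on each of the three tori. The common boundary is a commutator, so it has two lifts, while each torus has connected preimage. Since $H$ has the same JSJ tree as $G$, its JSJ graph is the complete bipartite graph on two cyclic vertices and three surface vertices. The cyclic vertices have valence three and lie on cycles. Now apply Theorem~\ref{thmA}.
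\end{proof}

\begin{thebibliography}{BGGH}
\bibitem[AH]{AH} P.~Azuelos and M.~Hagen, \emph{Periodic quasiflats in hierarchically hyperbolic spaces}, arXiv:2608.01513.
\bibitem[Beh]{Beh} J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).
\bibitem[BHS]{BHS} J.~Behrstock, M.~Hagen and A.~Sisto, \emph{Hierarchically hyperbolic spaces II: combination theorems and the distance formula}, Pacific J. Math. 299 (2019).
\bibitem[BR]{BR} F.~Berlai and B.~Robbio, \emph{A refined combination theorem for hierarchically hyperbolic groups}, Groups Geom. Dyn. 14 (2020).
\bibitem[BGGH]{BGGH} E.~Bongiovanni, P.~Ghosh, F.~G\"ultepe and M.~Hagen, \emph{Characterizing hierarchically hyperbolic free by cyclic groups}, preprint (2025).
\bibitem[Bow]{Bow} B.~Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. 180 (1998).
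\bibitem[BV]{BV} M.~Bridson and K.~Vogtmann, \emph{The Dehn functions of $\Out(F_n)$ and $\Aut(F_n)$}, Ann. Inst. Fourier 62 (2012).
\bibitem[Gen]{Gen} A.~Genevois, \emph{Negative curvature in automorphism groups of one-ended hyperbolic groups}, J. Comb. Algebra 3 (2019).
\bibitem[Ger]{Ger} S.~Gersten, \emph{The automorphism group of a free group is not a CAT(0) group}, Proc. Amer. Math. Soc. 121 (1994).
\bibitem[GL]{GL} V.~Guirardel and G.~Levitt, \emph{The outer space of a free product}, Proc. Lond. Math. Soc. 94 (2007).
\bibitem[HM]{HM} E.~Had\v{z}iosmanovi\'c and G.~Mangioni, \emph{Outer automorphism groups of hyperbolic groups, bounded extensions, and hierarchical hyperbolicity}, arXiv:2605.23829.
\bibitem[HRSS]{HRSS} M.~Hagen, J.~Russell, A.~Sisto and D.~Spriano, \emph{Equivariant hierarchically hyperbolic structures for 3-manifold groups via quasimorphisms}, Ann. Inst. Fourier.
\bibitem[HO]{HO} M.~Hull and D.~Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. 13 (2013).
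\bibitem[Lev]{Lev} G.~Levitt, \emph{Automorphisms of hyperbolic groups and graphs of groups}, Geom. Dedicata 114 (2005).
\bibitem[Man]{Man} J.~Manning, \emph{Geometry of pseudocharacters}, Geom. Topol. 9 (2005).
\bibitem[MM]{MM} H.~Masur and Y.~Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000).
\bibitem[MP]{MP} Z.~Munro and H.~Petyt, \emph{Coarse obstructions to cocompact cubulation}, preprint (2024).
\bibitem[Osi]{Osin} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016).
\bibitem[Rus]{Rus} J.~Russell, \emph{Extensions of multicurve stabilizers are hierarchically hyperbolic}, Geom. Topol.
\bibitem[Stu]{Stu} M.~Stukow, \emph{Dehn twists on nonorientable surfaces}, Fund. Math. 189 (2006).
\bibitem[WW]{WW} D.~Wise and D.~Woodhouse, \emph{A cubical flat torus theorem and the bounded packing property}, Israel J. Math. 217 (2017).
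\end{thebibliography}
\end{document}
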